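\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{On the undecidability of joins in extended weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dyer's extended weak order is the natural setting for joins in an infinite Coxeter group. It has been described explicitly in affine type and in rank three. We first show that it is wild for every other infinite irreducible group that is simply-laced or has rank at least six: it contains the extended weak order of every universal Coxeter group of finite rank as an interval. Among irreducible groups that are simply-laced or have rank at least six, its first-order theory is therefore decidable exactly in finite and affine type. We then show that, in the universal Coxeter group of rank four, no algorithm decides the equality of expressions in joins and meets of biclosed sets given by finite automata.
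\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bj\"orner, the weak order of a finite Coxeter group is a lattice \cite[Section 3.2]{BB}. Its joins are now well understood. Recursive algorithms for them were found by Markowsky \cite{Mar} in type $A$, by Biagioli--Perrone \cite{BP} in type $B$, and by Lim \cite{Lim} in general. Lim also finished the proof of Dyer's formula for the inversion set of a join in finite type, and Gao--Peng--Xu \cite{GPX} extended the formula to all bounded joins. In this paper we ask how much can be computed when joins are unbounded.

Let $(W,S)$ be a Coxeter system of finite rank with positive roots $\Phi^+$. A set $A\subseteq\Phi^+$ is \emph{$2$-closed} if it contains each root in the cone spanned by any two of its members, and $\overline A$ denotes the smallest $2$-closed set containing $A$. The set $A$ is \emph{biclosed} if $A$ and $\Phi^+\setminus A$ are both $2$-closed. The \emph{extended weak order} $\B(W)$ is the poset of biclosed sets under inclusion. Its finite members are the inversion sets $\Phi_w=\Phi^+\cap w(-\Phi^+)$.

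\begin{conjecture}[Dyer \cite{Dy19}]\label{conj:dyer}
The poset $\B(W)$ is a lattice, and $A\vee B=\overline{A\cup B}$.
\end{conjecture}

Barkley--Speyer classified the biclosed sets in affine type \cite{BS1} and proved the conjecture there \cite{BS2}. Barkley--Defant--Hersh--McCammond--McConville--Speyer \cite{Six} proved the lattice property in rank three, by showing that every biclosed set is weakly separated from its complement by a hyperplane. One would like similar descriptions, and a way to compute with them, in general. We show that there is an obstruction. Our proofs do not assume Conjecture~\ref{conj:dyer}.

Call $W$ \emph{indefinite} if it is irreducible and neither finite nor affine, and \emph{simply-laced} if all labels $m_{st}$ are at most $3$. Let $U_N$ be the \emph{universal} Coxeter group of rank $N$, in which $m_{st}=\infty$ for all $s\ne t$.

\begin{theorem}\label{thm:universal}
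Let $W$ be indefinite. Suppose that $W$ is simply-laced, or has rank at least $6$, or is $U_4$. Then for every $N$, some interval of $\B(W)$ is isomorphic to $\B(U_N)$.
\end{theorem}

Edgar \cite{Ed13} showed that indefinite groups have universal reflection subgroups of every finite rank. A reflection subgroup need not give an interval, however. From Theorem~\ref{thm:universal} we obtain a dichotomy.

\begin{theorem}\label{thm:theory}
Let $W$ be irreducible, and either simply-laced or of rank at least $6$. The first-order theory of the poset $\B(W)$ is decidable if and only if $W$ is finite or affine.
\end{theorem}

Our main result is that undecidability appears with no quantifiers at all, and in rank four. In $U_N$, the nonempty reduced words $s_1\cdots s_k$ are in bijection with the positive roots $s_1\cdots s_{k-1}(\alpha_{s_k})$. We call the word the \emph{name} of the root. A set of roots is \emph{regular} if a finite automaton recognizes its set of names. Inversion sets and their complements are regular, and equality of regular sets is decidable.

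A \emph{regular lattice expression} is built from regular biclosed sets, given by automata, using $\vee$ and $\wedge$. We require that each join occurring in it exists and is given by Dyer's formula, and that each meet exists and is given by the complementary formula. Under Conjecture~\ref{conj:dyer} this requirement is automatic.

\begin{theorem}\label{thm:word}
No algorithm decides whether two given regular lattice expressions in $\B(U_4)$ have the same value.
\end{theorem}

The proof reduces Hilbert's tenth problem to this question by way of the subword order. Halfon--Schnoebelen--Zetzsche \cite{HSZ} encoded Diophantine equations in the existential theory of that order. Our joins only compare reduced words, and only in one direction, so we need a different encoding.

We prove Theorem~\ref{thm:universal} in Section~\ref{sec:intervals} and Theorem~\ref{thm:word} in Section~\ref{sec:joins}. Section~\ref{sec:intervals} also contains the proof of the following statement.

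\begin{proposition}\label{prop:graphs}
There are fixed first-order formulas which, with suitable parameters, define any given graph with $n$ vertices in the poset $\B(U_{n+1})$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:theory}]
The finite case is trivial, and the affine case is treated in the appendix. Let $W$ be indefinite. Restrict the formulas of Proposition~\ref{prop:graphs} to an interval whose endpoints are two more parameters. By Theorem~\ref{thm:universal}, the class of graphs they define in $\B(W)$ contains all finite graphs. A decision procedure for $\B(W)$ would decide the theory of this class. But every class of graphs containing the finite ones has an undecidable theory \cite{ELTT}.
\end{proof}

\section{Universal intervals}\label{sec:intervals}

We construct intervals in two ways, by linear sections and by folding the Cayley graph of a free product. We then combine the two constructions. For background on Coxeter groups, see \cite{BB,Dav}.

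\subsection{Walls}

We use the standard root system $\Phi\subseteq V$, scaled so that $(\alpha,\alpha)=2$ and $s_\alpha v=v-(v,\alpha)\alpha$. For $J\subseteq S$ we write $W_J$, $\Phi_J$, $V_J$ for the parabolic subgroup, its roots and their span. A root $\alpha$ defines a half-space $H_\alpha=\{w\in W\mid w^{-1}\alpha\notin\Phi^+\}$. Its \emph{wall} is the set of edges of the Cayley graph joining $H_\alpha$ to $H_{-\alpha}$. Two walls \emph{cross} if all four sets $H_{\pm\alpha}\cap H_{\pm\beta}$ are nonempty. We use these facts from \cite{BH,Bri}.
\begin{enumerate}[label=(F\arabic*)]
\item If the walls of $\alpha,\beta$ do not cross, then $|(\alpha,\beta)|\ge2$, and $(\alpha,\beta)>0$ exactly when $H_\alpha,H_\beta$ are nested.
\item The nonzero values of $(\alpha,\beta)$ are bounded away from $0$. In particular, only finitely many positive roots have coefficient sum below a given bound.
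\item The nonzero coefficients of a positive root are at least $1$.
\end{enumerate}
A reflection subgroup $W'$ is a Coxeter group with a canonical set of simple roots in $\Phi_{W'}^+$ \cite{Dy90}. The $2$-closure does not depend on the realization of the root system \cite{Dy19}, so $\B(W')$ may be computed inside $\Phi^+_{W'}$.

For $A\subseteq\Phi^+$ put $\Lambda_A=A\cup-(\Phi^+\setminus A)$. We think of $A$ as orienting each wall towards the half-space $H_\alpha$ with $\alpha\in\Lambda_A$.

\begin{lemma}\label{lem:criterion}
The set $A$ is biclosed if and only if
\begin{equation}\label{eq:R}
\alpha,\beta\in\Lambda_A\ \text{ and }\ (\alpha,\beta)<0\quad\Longrightarrow\quad s_\alpha\beta\in\Lambda_A.
\end{equation}
\end{lemma}

\begin{proof}
Both conditions can be checked in each plane spanned by roots. Suppose the plane has $m\le\infty$ positive roots. Its roots can be listed as $\pm\gamma_j$ for $j\in\ZZ$, where $s_{\gamma_j}\gamma_{j+d}=-\gamma_{j-d}$, where $(\gamma_j,\gamma_{j+d})>0$ for $|d|<m/2$, and where $\gamma_{j+m}=-\gamma_j$ if $m$ is finite. Define signs $\sigma_j$ by $\sigma_j\gamma_j\in\Lambda_A$.

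The set $A$ is biclosed in this plane exactly when every maximal constant run of $\sigma$ has length $m$. Condition \eqref{eq:R} forbids $\sigma_{j-d}=\sigma_{j+d}\ne\sigma_j$ for $0<d<m/2$, so it holds in that case. Otherwise a shortest run has finite length $d<m/2$, because for finite $m$ the number of sign changes in $m$ consecutive steps is odd. Any $j$ in that run gives a forbidden pattern.
\end{proof}

\subsection{Faces}

\begin{definition}
A reflection subgroup $W'$ is a \emph{face} of $W$ if there is a set $A\subseteq\Phi^+\setminus\Phi_{W'}$ such that $A\cup Z\in\B(W)$ for every $Z\in\B(W')$.
\end{definition}

In this case $Z\mapsto A\cup Z$ is an isomorphism from $\B(W')$ onto the interval $[A,A\cup\Phi_{W'}^+]$. If a join or meet in $\B(W')$ is given by Dyer's formula, then so is the corresponding one in $\B(W)$. A face of a face is a face. Standard parabolic subgroups are faces, with $A=\emptyset$.

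\begin{lemma}\label{lem:section}
For any subspace $V'\subseteq V$, the reflection subgroup with roots $\Phi\cap V'$ is a face.
\end{lemma}

\begin{proof}
Choose a linear form $f$ which vanishes on $V'$ and on no root outside $V'$. Take $A=\{\alpha\in\Phi^+\mid f(\alpha)>0\}$.
\end{proof}

Now let $W=G*\langle p\rangle$, where $G$ is a Coxeter group and $p$ is one more simple reflection. The Cayley graph of $W$ is a tree of copies of that of $G$, joined by edges labelled $p$. Each wall is a single $p$-edge or lies in a single copy, and crossing walls lie in the same copy. For $g\in G$, removing the edge $\{g,gp\}$ cuts off the \emph{branch} at $g$. Let $B_g$ be the set of positive roots whose wall is this edge or lies in this branch. Then
\[
\Phi^+=\Phi_G^+\sqcup\bigsqcup_{g\in G}B_g,\qquad hB_g=B_{hg}\quad(h\in G),
\]
and $H_\gamma$ lies in the branch at $g$ for each $\gamma\in B_g$.

Let $C\in\B(G)$, so that $\Lambda_C\subseteq\Phi_G$. Draw a \emph{$C$-arrow} $g\to s_\alpha g$ whenever $\alpha\in\Lambda_C$ and $g\in G\setminus H_\alpha$. Call $X\subseteq G$ \emph{$C$-stable} if no arrow leaves $X$. These are the upper sets of the twisted Bruhat orders of Dyer \cite{Dy92} and Edgar \cite{Ed07}. Put
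\[
E(C,X)=C\cup\bigcup_{g\in X}B_g.
\]

\begin{lemma}\label{lem:fold}
Let $G=X_+\sqcup F\sqcup X_-$, and suppose that every set between $X_+$ and $X_+\cup F$ is $C$-stable. Then $W'=\langle fpf^{-1}\mid f\in F\rangle$ is a face of $W$, and it is universal of rank $|F|$. Moreover, $E(C,X)$ is biclosed for every $C$-stable set $X$.
\end{lemma}

\begin{proof}
The roots $f\alpha_p$ have disjoint half-spaces. By (F1) they are the simple roots of $W'$, and $W'$ is universal. Removing the branches at $F$ leaves a fundamental domain for $W'$. Orient its walls by
\[
\Omega=\Lambda_C\cup\bigcup_{g\in X_+}B_g\cup\bigcup_{g\in X_-}(-B_g).
\]
Then $W'\Omega$ contains exactly one of $\pm\alpha$ for each $\alpha\in\Phi\setminus\Phi_{W'}$. Let $A=W'\Omega\cap\Phi^+$. For $Z\in\B(W')$ we check \eqref{eq:R} for $\Lambda=\Lambda_{A\cup Z}$.

Let $\alpha,\beta\in\Lambda$ with $(\alpha,\beta)<0$. If $\alpha\in\Phi_{W'}$, then $s_\alpha\beta\in\Lambda$, either by \eqref{eq:R} for $Z$ or because $W'\Omega$ is $W'$-invariant. Otherwise translate by $W'$ so that $\alpha\in\Omega$. This changes only $\Lambda\cap\Phi_{W'}$, which plays no further role. Suppose that $s_\alpha\beta\notin\Lambda$. Then $\beta'=-s_\alpha\beta$ lies in $\Lambda$, with $(\alpha,\beta')<0$ and $\beta+\beta'=(\alpha,\beta)\alpha$.

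Suppose first that $\alpha\in B_g$ with $g\in X_+$. If the walls of $\alpha$ and $\beta$ cross, then $\beta,\beta'\in B_g$. Their sum is a negative multiple of $\alpha$, which is absurd. If they do not cross, then one of $\beta,\beta'$, say $\beta$, has its wall inside $H_\alpha$. So $\beta\in B_g$ and $H_\beta\subseteq H_\alpha$, contrary to (F1). The case $-\alpha\in B_g$ with $g\in X_-$ follows by negating all roots.

Suppose next that $\alpha\in\Lambda_C$. By \eqref{eq:R} for $C$ we have $\beta\notin\Phi_G$. After exchanging $\beta$ and $\beta'$ if necessary, $\beta\in B_g$ and $\beta'\in-B_{s_\alpha g}$ for some $g$. Hence $g\notin X_-$ and $s_\alpha g\notin X_+$. By (F1) we have $g\notin H_\alpha$. So the arrow $g\to s_\alpha g$ leaves the stable set $X_+\cup\{g\}$, a contradiction.

The last assertion is the case $F=\emptyset$, $X_+=X$.
\end{proof}

\begin{corollary}\label{cor:U4}
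If $G$ has $N$ elements of equal length, then $U_N$ is a face of $G*\langle p\rangle$. In particular, every $U_N$ is a face of $U_4$. The resulting map $\B(U_N)\to\B(U_4)$ takes regular sets to regular sets, and an automaton for the image can be computed.
\end{corollary}

\begin{proof}
Take $C=\Phi_G^+$, so that all arrows increase length. Let $F$ consist of $N$ elements of length $k$, and let $X_+$ consist of all elements of greater length. Lemma~\ref{lem:fold} applies.

Let $G=U_3$. To test whether a root lies in $A\cup Z$, follow the path spelled by its name, and reflect the path back into the fundamental domain each time it meets a wall of $W'$. The walls met spell a reduced word of $W'$, which we feed to the automaton for $Z$. Any other edge belongs to $A$ exactly when the folded path traverses it in the direction given by $\Omega$. We need to store the folded position only while it is in the ball of radius $k$ in $G$. Once the folded path leaves this ball it never returns, and all further edges give the same answer. So finitely many states suffice.
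\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Identify the vertices with the simple reflections of $G=U_n$. Let $X$ be the set of elements whose reduced word contains both ends of some edge. It is $\Phi_G^+$-stable. Our parameters are $\Phi_G^+$, $\{\alpha_p\}$ and $R=E(\Phi_G^+,X)$.

The vertices are defined as the atoms $\{\alpha_s\}$ below $\Phi_G^+$. For $s\ne t$, the atoms $\{\alpha_s\},\{\alpha_t\},\{\alpha_p\}$ have join $\Phi^+_{\{s,t,p\}}$. The vertices $s,t$ are adjacent if and only if some biclosed set lies below this join and below $R$, but not below $\Phi_G^+$. Indeed, $\Phi_{stp}$ is such a set if they are adjacent, and otherwise $R\cap\Phi^+_{\{s,t,p\}}\subseteq\Phi_G^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:universal}}

By Corollary~\ref{cor:U4}, it is enough to find $U_4$ as a face. Throughout this subsection, $J\subseteq S$ is connected in the Coxeter graph and $p\in S\setminus J$ is adjacent to $J$. The form $(\alpha_p,\cdot)$ is nonzero on $V_J$ and nonpositive on $\Phi_J^+$. Every root in $W_J\alpha_p$ has $\alpha_p$-coefficient $1$.

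\begin{lemma}\label{lem:simple}
Let $V'\subseteq V_{J\cup\{p\}}$ be a subspace with $\Phi_J\cap V'=\Phi_K$, where $K\subseteq J$. If $\gamma\in V'\cap W_J\alpha_p$ and $(\gamma,\alpha_k)<0$ for all $k\in K$, then $\gamma$ is a simple root of $\Phi\cap V'$.
\end{lemma}

\begin{proof}
Some simple root $\pi$ of $\Phi\cap V'$ has $c=(\gamma,\pi)>0$. Then $\pi\notin\Phi_K$, so its $\alpha_p$-coefficient is at least $1$ by (F3). If $\pi\ne\gamma$, then $\beta=\gamma-c\pi$ is a positive root with $\alpha_p$-coefficient less than $1$, hence $0$. So $c\le1$ and $\beta\in\Phi_K^+$. This contradicts $(\gamma,\beta)=2-c^2>0$.
\end{proof}

\begin{lemma}\label{lem:affine}
If $W_J$ is affine and $|J|\ge3$, then $U_4$ is a face of $W$.
\end{lemma}

\begin{proof}
Write $V_J=V_0\oplus\mathbb R\delta$, where $V_0$ is spanned by the finite root system $\Phi_0$ and $\delta$ spans the radical. The roots of $\Phi_J$ have the form $\alpha+k\delta$, with $\alpha\in\Phi_0$ and $k$ in a locally finite subset of $\mathbb R$. Since the coefficients of $\delta$ can be taken positive, $\kappa=(\alpha_p,\delta)$ is nonzero. The translations of $W_J$ form a lattice $L\subseteq V_0$, on which the form is rational up to scale. As in \cite[(6.5.2)]{Kac}, translation by $\lambda$ sends $\alpha_p$ to
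\[
\gamma_\lambda=\alpha_p+\kappa\lambda-\bigl((\alpha_p,\lambda)+\tfrac12\kappa|\lambda|^2\bigr)\delta,
\qquad\text{so that}\qquad
(\gamma_\lambda,\gamma_\mu)=2-\tfrac12\kappa^2|\lambda-\mu|^2.
\]
Choose $v\in L$ orthogonal to no root of $\Phi_0$, a long vector $u\in L$ orthogonal to $v$, and a large integer $n$. The four points $\pm2u+nv$ and $\pm u-nv$ give roots $\gamma_\lambda$ with pairwise products at most $-2$. These points are equidistant from $\tau v$, where $\tau=3|u|^2/(4n|v|^2)$.

Define a linear form $f$ on $V_{J\cup\{p\}}$ by $f(\delta)=1$ and $f(x)=(\tau v+\alpha_p/\kappa,\,x)$ for $x\in V_0$, leaving $f(\alpha_p)$ free. Then
\[
f(\gamma_\lambda)=f(\alpha_p)+\tfrac12\kappa\bigl(|\tau v|^2-|\lambda-\tau v|^2\bigr),
\]
so we can choose $f(\alpha_p)$ to make $f$ vanish on our four roots. Also $f(\alpha+k\delta)=\tau(v,\alpha)+(\alpha_p,\alpha)/\kappa+k$. For large $n$ the number $\tau>0$ is small, and $f$ vanishes nowhere on $\Phi_J$. By Lemma~\ref{lem:simple} with $K=\emptyset$, the four roots are simple in $\Phi\cap\ker f$. Now apply Lemma~\ref{lem:section}.
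\end{proof}

\begin{lemma}\label{lem:far}
If $W_J$ is indefinite and $R\subseteq\Phi_J$ is finite, then some $\gamma\in W_J\alpha_p$ satisfies $|(\gamma,\eta)|\ge2$ for all $\eta\in R$.
\end{lemma}

\begin{proof}
For $\beta\in\Phi_J$ let $\Psi_\beta=\{\beta'\in\Phi_J\mid |(\beta,\beta')|>2\}$. We first show that $\Psi_\beta$ spans $V_J$. By Perron--Frobenius, some $z\in V_J$ has $(z,\alpha_j)<0$ for all $j\in J$. By (F2), the form $(z,\cdot)$ is unbounded on $\Phi_J$. Since $W_J\beta$ spans $V_J$, the form $(\beta,\cdot)$ is unbounded as well.

Suppose that $\Psi_\beta$ lies in a proper subspace $V'$ of $V_J$. Let $V''$ be the span of $\Phi_J\setminus V'$. Every root of $\Phi_J$ lies in $V''$ or is orthogonal to it. So $V''$ is $W_J$-invariant and contains a root, and therefore equals $V_J$. Fix a basis of $V_J$ in $\Phi_J\setminus V'$, and take $\beta'\in\Psi_\beta$ with $|(\beta,\beta')|$ very large. Some basis element $\eta$ has $(\eta,\beta')\ne0$. By (F2), $s_{\beta'}\eta$ lies in $\Psi_\beta\setminus V'$, a contradiction.

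Now choose $\beta_0\in\Phi_J$ orthogonal to as few members of $R\cup\{\alpha_p\}$ as possible. For $\beta'\in\Psi_{\beta_0}$, the plane spanned by $\beta_0,\beta'$ contains infinitely many roots. All but finitely many of them are orthogonal only to those members which are orthogonal to the whole plane. Since $\Psi_{\beta_0}$ spans $V_J$, minimality shows that $\beta_0$ is orthogonal to no member.

Let $\beta$ run through the positive roots of one such plane. Both of its coefficients on the simple roots of the plane tend to infinity, so $(\alpha_p,\beta)\to-\infty$. We have $(s_\beta\alpha_p,\eta)=(\alpha_p,\eta)-(\alpha_p,\beta)(\beta,\eta)$. By (F2), the root $\gamma=s_\beta\alpha_p$ works for all but finitely many $\beta$.
\end{proof}

\begin{lemma}\label{lem:indefinite}
If $W_J$ is indefinite and $|J|\ge5$, then $U_4$ is a face of $W$.
\end{lemma}

\begin{proof}
Call $K\subseteq J$ \emph{rich} if $|K|\ge4$, or if $|K|=3$ and $K$ contains an edge. Then $W_K$ has at least four elements of length two.

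Let $l$ bound the lengths of elements of finite standard parabolic subgroups. By Lemma~\ref{lem:far}, choose $\gamma_0\in W_J\alpha_p$ such that $|(w\gamma_0,\alpha_j)|\ge2$ for all $j\in J$ and all $w\in W_J$ with $\ell(w)\le2l+1$. For each such root $\gamma=w\gamma_0$, let $N(\gamma)$ and $P(\gamma)$ be the sets of $j\in J$ for which $(\gamma,\alpha_j)$ is negative and positive, respectively.

Suppose that $K=N(\gamma)$ is rich for one of these roots. Apply Lemmas~\ref{lem:section} and~\ref{lem:simple} to $V_K+\mathbb R\gamma$. They show that $W_K*\langle s_\gamma\rangle$ is a face, and Corollary~\ref{cor:U4} finishes the proof.

Suppose instead that no $N(\gamma)$ is rich. If $\gamma=x\alpha_p$ with $x\in W_J$, then $P(\gamma)$ consists of left descents of $x$, so it generates a finite group. The longest element $w_0$ of that group satisfies $N(w_0\gamma)\supseteq P(\gamma)$. Thus $P(w\gamma_0)$ is not rich for $\ell(w)\le l+1$. Since $|J|\ge5$, one of $N(\gamma_0),P(\gamma_0)$ has three elements. So for some $\gamma=w\gamma_0$ with $\ell(w)\le l$, the set $N(\gamma)$ consists of three pairwise nonadjacent vertices, and $|P(\gamma)|\in\{2,3\}$.

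Each $j\in N(\gamma)$ has a neighbor in $P(\gamma)$. Hence $P(\gamma)\cup\{j\}$ is rich and cannot equal $P(s_j\gamma)$. Applying $s_j$ makes the value at $j$ positive, and otherwise only lowers the values at neighbors of $j$. So some neighbor $j'$ of $j$ lies in $N(s_j\gamma)$, together with the other two vertices of $N(\gamma)$. This set is not rich, so $j'$ is adjacent to neither of them. The three vertices $j'$ are therefore distinct and make up $P(\gamma)$, which contains no edge. So $J$ is a union of three disjoint edges, contrary to connectedness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
The case $W=U_4$ is Corollary~\ref{cor:U4}. An indefinite simply-laced graph properly contains an induced extended Dynkin diagram, so Lemma~\ref{lem:affine} applies.

Let $|S|\ge6$. An indefinite group whose proper standard parabolic subgroups are all finite has rank at most $5$ \cite[Section 6.9]{Dav}. So some proper connected subset of $S$ generates an infinite group. Enlarge it to a connected set $J$ with $|S|-1$ elements, and apply Lemma~\ref{lem:affine} or Lemma~\ref{lem:indefinite}.
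\end{proof}

\section{Joins of regular biclosed sets}\label{sec:joins}

In this section $W=G*\langle p\rangle$, where $G$ is the universal Coxeter group on three \emph{ordinary} letters $a,b,c$ and on \emph{markers} $z_1,\dots,z_m$. We identify elements of $G$ with their reduced words. For arbitrary words, $x\preceq y$ means that $x$ is a subword of $y$, not necessarily consecutive.

\subsection{A formula for joins}

Unions and intersections of $C$-stable sets are $C$-stable. So for fixed $C$, joins and meets of the sets $E(C,X)$ are unions and intersections. The next lemma lets us change $C$.

\begin{lemma}\label{lem:join}
Let $C\subseteq C'$ in $\B(G)$, and let $X$ be $C$-stable. Let $X'$ be the closure of $X$ under length-increasing $C'$-arrows. Then $X'$ is $C'$-stable, and
\[
\overline{E(C,X)\cup E(C',\emptyset)}=E(C',X').
\]
\end{lemma}

\begin{proof}
We show by induction on $\ell(w)$ that no $C'$-arrow from $w\in X'$ leaves $X'$. It suffices to consider a decreasing arrow $w\to tw$. This is also a $C$-arrow, so we may assume $w\notin X$. Then there is an increasing arrow $t'w\to w$ with $t'w\in X'$.

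The walls of the infinite dihedral group $D=\langle t,t'\rangle$ cut the Cayley tree into strips indexed by $\ZZ$. Strip $i$ contains exactly one element $w_i$ of $Dw$. Number the strips so that $e$ lies in strip $0$ and $w=w_n$ with $n>0$. If $i-j$ is odd, then $w_i,w_j$ differ by a reflection, and the shorter one is on the same side of its wall as $e$. Hence $\ell(w_i)<\ell(w_j)$ whenever $|i|<|j|$.

The walls of $t$ and $t'$ bound a strip $k$ with $0<k<n$, and they are oppositely oriented. Since $C'$ is biclosed, the walls of $D$ all point towards strip $k$ or all point away from it. So the direction of an arrow between $w_i$ and $w_j$ depends only on $|i-k|$ and $|j-k|$. This gives arrows $t'w\to w_{2k-n}\to tw$. Both start at elements shorter than $w$, so $tw\in X'$.

By Lemma~\ref{lem:fold}, the set $E(C',X')$ is biclosed, so it contains the $2$-closure. Conversely, let $g\to s_\alpha g$ be an increasing $C'$-arrow, so that $\alpha\in C'$. For $\gamma\in B_g$, the half-spaces $H_\alpha,H_\gamma$ are disjoint. By (F1), $s_\alpha\gamma$ is a positive combination of $\gamma$ and $\alpha$. So if the $2$-closure contains $B_g$, it contains $B_{s_\alpha g}$.
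\end{proof}

The \emph{level} of a letter in a word is the largest index of a marker at or before it, or $0$ if there is none. The level of a root is that of the last letter of its name, or equivalently the largest marker index in its support. For a sign vector $\eps=(\eps_0,\dots,\eps_m)$, let $C_\eps$ be the set of roots in $\Phi_G^+$ whose level $k$ has $\eps_k=+$. It is biclosed, since a positive combination of two roots has the larger of their levels. We write $\eps$ in place of $C_\eps$ from now on. If $X$ is a regular language, then $E(\eps,X)$ is regular.

A \emph{deletion} $w\leadsto w'$ removes one letter, its \emph{center}, and then cancels equal adjacent letters until the word is reduced. Thus it removes a palindrome. It is \emph{$\eps$-positive} or \emph{$\eps$-negative} according to the sign $\eps_k$, where $k$ is the level of its center. The $\eps$-arrows are $w'\to w$ for positive deletions and $w\to w'$ for negative ones. Define
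\begin{align*}
\cl_\eps X&=\{w\mid\text{some sequence of $\eps$-positive deletions takes $w$ into }X\},\\
\Int_\eps X&=\{w\mid\text{every sequence of $\eps$-negative deletions takes $w$ into }X\},
\end{align*}
where the empty sequence is allowed. Let $X$ be $\eps$-stable, and let $\eps''\le\eps\le\eps'$ coordinatewise. Lemma~\ref{lem:join} and complementation give
\begin{equation}\label{eq:ops}
\begin{aligned}
E(\eps,X)\vee E(\eps',\emptyset)&=E(\eps',\cl_{\eps'}X),\\
E(\eps,X)\wedge E(\eps'',G)&=E(\eps'',\Int_{\eps''}X).
\end{aligned}
\end{equation}
Both are given by Dyer's formulas, and the sets $\cl_{\eps'}X$ and $\Int_{\eps''}X$ are stable for $\eps'$ and $\eps''$, respectively.

\subsection{Comparing words}

Call $w\in G$ \emph{normal} if
\[
w=x_0z_1x_1\cdots z_mx_m,\qquad x_k\in\langle a,b,c\rangle.
\]
Let $\mathcal N$ be the set of normal words. Fix a sign vector $\eps$ with alternating signs. Call an $\eps$-stable set $X$ \emph{expressible} if $E(\eps,X)$ is the value of a regular lattice expression. All expressions below are constructed explicitly.

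\begin{lemma}\label{lem:constants}
There is an expressible set $M$, disjoint from $\mathcal N$, such that $M\cup\mathcal N$ is expressible. For a fixed word $u$ and index $k$, let $P=\{w\in\mathcal N\mid u\preceq x_k\}$. Then $M\cup P$ is expressible if $\eps_k=+$, and $M\cup(\mathcal N\setminus P)$ is expressible if $\eps_k=-$.
\end{lemma}

\begin{proof}
For $j\ge1$, let $e_j(w)$ count the markers in $w$ that have level $j$. A word is normal exactly when all $e_j$ equal $1$. For any other word, take the largest $j$ with $e_j(w)\neq1$, and put $w$ in $M$ if $\eps_j(e_j(w)-1)>0$. All sets in the statement are regular, so we only need to check stability.

Consider a deletion $w\leadsto w'$ with center of level $j$. It does not affect letters of higher level. So if $e_i(w)\ne1$ for some $i>j$, then neither word is normal, and both or neither lie in $M$. Assume that there is no such $i$.

If no marker is removed, all $e_i$ are unchanged. In the normal case, only $x_j$ changes, and it is replaced by a subword. So the arrow does not leave any of our sets. If a marker is removed, then $e_j(w')<e_j(w)$, so $e_j(w)\ge2$ or $e_j(w')=0$. For either sign $\eps_j$, the head of the arrow then lies in $M$ or its tail lies outside $M\cup\mathcal N$.
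\end{proof}

The next lemma is the key step. It rests on the fact that one deletion erases $xzx^{-1}$, however long $x$ is. Chen--Dyer \cite{CD} couple two copies of a Coxeter group inside a twisted Bruhat order in a related way.

\begin{lemma}\label{lem:compare}
Let $i\ge1$ with $\eps_i=-$. Let $J=\{j_1<\dots<j_r\}\subseteq[i+3,m-3]$ be nonempty, with $\eps_j=+$ for $j\in J$. There is an expressible set $X$ with the following property. If $w$ is normal, and $x_{i+1}$, $x_{j+1}$, $x_{j+2}$ are empty for all $j\in J$, then
\[
w\in X\quad\Longleftrightarrow\quad x_i^{-1}\preceq x_{j_1}\cdots x_{j_r}.
\]
Here the right side is concatenated without cancellation.
\end{lemma}

\begin{proof}
Let $Y=G'\cup G'z_i$, where $G'=\langle a,b,c,z_1,\dots,z_{i-1}\rangle$. It is regular and closed under all deletions, so it is stable for the all-negative sign vector. Let $\eps'$ agree with $\eps$ up to $i$ and be positive afterwards. Let $\eps''$ agree with $\eps$ up to $i+1$, and afterwards be positive exactly on $J\cup(J+2)$. Then $\eps''\le\eps\le\eps'$. By \eqref{eq:ops}, the set
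\[
X=\cl_\eps\Int_{\eps''}\cl_{\eps'}Y
\]
is expressible. Put $y=x_{j_1}\cdots x_{j_r}$. Each marker occurs at most once in the words below. So a marker can disappear only as a center, and no cancellation passes a marker.

Suppose that $x_i^{-1}\preceq y$. Let $w'$ arise from $w$ by $\eps''$-negative deletions. It suffices to show that $w'\in\cl_{\eps'}Y$. The markers $z_{i+1}$, $z_j$, $z_{j+2}$ survive for $j\in J$. So does all of $x_j$, because deleting $z_{j+1}$ causes no cancellation. Hence $w'=u\,x\,z_{i+1}\,v$, where $u\in Y$, $x\preceq x_i$ and $y\preceq v$. Here we take $x$ empty if $z_i$ has been deleted. Since $x^{-1}\preceq v$, the subword property of Bruhat order gives a sequence of deletions from $v$ to $x^{-1}$. Perform these, and then delete $z_{i+1}$. All these deletions are $\eps'$-positive, and the result is $u\in Y$.

Conversely, let $w\in X$. Then $\eps$-positive deletions take $w$ to some $w_1\in\Int_{\eps''}\cl_{\eps'}Y$. The markers $z_i$, $z_{i+2}$, $z_{j+1}$, $z_{j+3}$ survive for $j\in J$, and so does all of $x_i$. Therefore any ordinary letter of $w_1$ which is to the right of $x_i$ and has $\eps''$-positive level comes from some $x_j$ with $j\in J$. Remove all other ordinary letters to the right of $x_i$, always choosing a center followed by a marker or by the end of the word. These deletions are $\eps''$-negative and cause no cancellation. We obtain
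\[
w_2=u\,z_i\,x_i\,v\in\cl_{\eps'}Y,
\]
where the ordinary letters of $v$ form a subword of $y$.

Now $\eps'$-positive deletions take $w_2$ into $Y$. The marker $z_i$ survives, so everything after it disappears. No letter of $x_i$ is a center, so each cancels against a letter of $v$. As the letters of $x_i$ disappear from right to left, their partners run from left to right. Hence $x_i^{-1}\preceq y$.
\end{proof}

\subsection{Subword systems}

\begin{definition}
A \emph{subword system} has a finite ordered list of variables $y_1,\dots,y_n$. Each carries a sign and ranges over the reduced words in $a,b,c$. The system consists of finitely many conditions of the following forms, or their negations:
\begin{enumerate}[label=(\roman*)]
\item $u\preceq y_i$, where $u$ is a constant word;
\item $y_i^{-1}\preceq y_{j_1}\cdots y_{j_r}$, where $r\ge1$, $i<j_1<\dots<j_r$, and each variable on the right has sign opposite to that of $y_i$.
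\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:systems}
It is undecidable whether a subword system has a solution.
\end{proposition}

As in B\"uchi--Senger \cite{BuS}, we multiply by counting letters in a periodic word. Our conditions will force only approximate periodicity, and we remove the error afterwards.

\begin{proof}
Conditions of form (i) and their negations can restrict the alphabet of a variable or fix its value. A \emph{term} is a concatenation of constant letters and of distinct variables of one sign, taken in their order. Any term can be used on the right of (ii), by inserting a new variable for each constant letter.

The \emph{slots} of a word are its maximal factors without the letter $a$. For $d\in\{b,c\}$, a \emph{$d$-slot} is a slot containing $d$, and $\rho_d(y)$ is the number of $d$-slots of $y$. This number is invariant under reversal, and $\rho_d(yay')=\rho_d(y)+\rho_d(y')$.

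\emph{Step 1: linear equations.} If $x$ is a reduced word in $a,d$, then $x^{-1}\preceq aya$ if and only if $\rho_d(x)\le\rho_d(y)$. So for a term $y$, and a new variable $x\in\langle a,d\rangle$ of the opposite sign placed first, the conditions
\[
x^{-1}\preceq ayada,\qquad x^{-1}\not\preceq aya
\]
say that $\rho_d(x)=\rho_d(y)+1$. Using one $x$ for two terms of the same sign, we can impose $\rho_d(y)=\rho_d(y')$. For terms of opposite signs, we impose $\rho_d(x)=\rho_d(y)+1$ and then $\rho_d(x)=\rho_d(y'ad)$, where now $x$ and $y'$ have the same sign.

A \emph{$d$-number} is the value $\rho_d(y)$ of a positive variable $y$. For each $d$, we can now impose equality, addition and constant values on $d$-numbers.

\emph{Step 2: approximate products.} Let $n,N$ be $c$-numbers and let $q$ be a $b$-number. We construct conditions $\mathsf M(n,q,N)$ which can be satisfied if $N=nq$, and which imply
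\begin{equation}\label{eq:approx}
|N-nq|\le q+1.
\end{equation}
Take a new negative variable $U$, followed by new positive variables $P,Y,Q$, with $P,Q\in\langle a,c\rangle$. Consider the terms $v_1=P\,aba\,Y$ and $v_2=Y\,a\,Q\,aba$. We require $\rho_c(P)=\rho_c(Q)=n$, $\rho_b(Y)=q$, $\rho_c(Y)=N$, and
\[
U^{-1}\preceq v_i,\qquad \rho_b(U)=\rho_b(v_i),\qquad \rho_c(U)=\rho_c(v_i)\qquad(i=1,2).
\]
If $N=nq$, take $P=Q=(ca)^n$, $Y=(Pba)^q$ and $U^{-1}=(Pba)^{q+1}$.

Conversely, suppose that the conditions hold. Let $f_v(k)$ be the number of $c$-slots of $v$ strictly before its $k$th $b$-slot. An embedding of $U^{-1}$ in $v_i$ sends letters in different slots to different slots. Since the counts agree, it sends the letters $d$ of the $k$th $d$-slot into the $k$th $d$-slot. It preserves strict precedence of slots, and at most one $c$-slot of $U^{-1}$ coincides with its $k$th $b$-slot. Hence
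\[
0\le f_{v_i}(k)-f_{U^{-1}}(k)\le1\qquad(1\le k\le q+1).
\]
Put $g(k)=f_{v_2}(k)$ and $g(0)=0$. From the shape of the two terms, $f_{v_1}(k)=n+g(k-1)$ and $g(q+1)=N+n$. So $|g(k)-g(k-1)-n|\le1$, and summing over $k$ gives \eqref{eq:approx}.

\emph{Step 3: exact products.} Let $r,s,t$ be $b$-numbers. Introduce the $b$-number $h=s+t+1$ and $c$-numbers $T,T',N$, and impose
\[
\mathsf M(6,h,T),\qquad \mathsf M(T,r,T'),\qquad \mathsf M(T',s,N),\qquad \mathsf M(T,t,N).
\]
If $t=rs$, these can be satisfied with exact products. Conversely, \eqref{eq:approx} gives $T\ge5h-1\ge4h$ and
\[
T\,|rs-t|\le s(r+1)+(s+1)+(t+1)\le|rs-t|+2h.
\]
Since $T-1>2h$, we get $t=rs$.

Thus any finite system of polynomial equations over the nonnegative integers can be converted effectively into a subword system which is solvable exactly when the equations are. Solvability of such equations is undecidable \cite{Mat}.
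\end{proof}

\subsection{Proof of Theorem~\ref{thm:word}}

Take a subword system with variables $y_1,\dots,y_n$. Put $\eps_k=(-1)^k$. Choose positive indices $k_1<\dots<k_n$, differing by at least $3$, such that $\eps_{k_i}$ is the sign of $y_i$. Let $m=k_n+3$. Assignments to the variables correspond to normal words with $x_{k_i}=y_i$ and all other $x_k$ empty.

We claim that the set of solutions has the form
\[
(X_1\cap\dots\cap X_r)\setminus(X_1'\cup\dots\cup X_s'),
\]
where all $X_i$ and $X'_j$ are expressible. This form allows us to impose both membership and nonmembership in expressible sets. Lemma~\ref{lem:constants} imposes normality, the emptiness of the unused $x_k$, and the conditions of form (i) and their negations. Lemma~\ref{lem:compare} handles conditions of form (ii) and their negations when the variable on the left is negative. When it is positive, apply that lemma to $-\eps$ and take the complement. The complement is expressible for $\eps$, because complementation preserves regular sets and exchanges $\vee$ with $\wedge$. This proves the claim.

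Put $A=\bigwedge_iE(\eps,X_i)$ and $B=\bigvee_jE(\eps,X_j')$. Since $\eps$ is fixed, these are an intersection and a union, and $A\wedge B=A\cap B$. So $A$ and $A\wedge B$ are regular lattice expressions in $\B(U_{m+4})$, and they are equal exactly when the system has no solution. Corollary~\ref{cor:U4} converts them effectively into regular lattice expressions in $\B(U_4)$ with the same property. The theorem now follows from Proposition~\ref{prop:systems}.\qed

\section{Further directions}

Our argument leaves out some groups of ranks four and five that are not simply-laced. We expect them to behave in the same way.

\begin{conjecture}
The group $U_4$ is a face of every indefinite Coxeter group of rank at least $4$.
\end{conjecture}

The proof of Theorem~\ref{thm:word} uses infinite regular sets as constants. We do not know whether finite ones suffice.

\begin{conjecture}
For some Coxeter group $W$, equality is undecidable for expressions built from the sets $\Phi_w$ by joins, meets and complements.
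\end{conjecture}

We also do not know whether the first-order theory of $\B(W)$ is decidable for any indefinite group of rank three.

\appendix
\section*{Appendix: Decidability in affine type}

Let $W$ be irreducible and affine. We interpret $\B(W)$ in Presburger arithmetic, the first-order theory of $(\ZZ,+,<)$, which is decidable.

Realize the roots as $\alpha+k\delta$, where $\alpha$ lies in a finite crystallographic root system $\Phi_0$ and $k\in\ZZ$. For fixed $\alpha$, the positive roots $\alpha+k\delta$ lie in order on a half-line. A biclosed set meets this half-line in an initial or a final segment. So a biclosed set is coded by one sign and one integer for each $\alpha\in\Phi_0$. Membership of a root in a coded set is Presburger definable, and hence so are inclusion and equality of coded sets.

It remains to define which codes give biclosed sets. Fix $\alpha,\beta,\gamma\in\Phi_0$, and consider the condition that $\gamma+n\delta$ lies in the cone of the positive roots $\alpha+k\delta$ and $\beta+l\delta$.
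\begin{enumerate}[label=(\roman*)]
\item If $\alpha,\beta$ are independent, it says that $\gamma=r\alpha+s\beta$ with fixed rationals $r,s\ge0$, and that $n=rk+sl$.
\item If $\beta=\alpha$, it says that $\gamma=\alpha$ and that $n$ lies between $k$ and $l$.
\item If $\beta=-\alpha$, it says that $\gamma=\alpha$ and $n\ge k$, or that $\gamma=\beta$ and $n\ge l$.
\end{enumerate}
Each condition is Presburger definable, and there are finitely many triples $(\alpha,\beta,\gamma)$. So the theory of $\B(W)$ is decidable, even with a constant for every biclosed set. In particular, the joins and meets provided by \cite{BS2} can be computed, and any two expressions in them can be compared.

\end{document}
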